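\documentclass[a4paper,fleqn,12pt]{article}
\usepackage[textwidth=16.9cm,hmarginratio=1:1,vmargin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mE}{\mathscr E}
\newcommand{\mA}{\mathscr A}
\newcommand{\mB}{\mathscr B}
\newcommand{\mC}{\mathscr C}
\newcommand{\mN}{\mathscr N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
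\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The optimal integrability exponent for minimizers\\ of anisotropic interaction functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a positive anisotropic kernel of Coulomb homogeneity in $\R^N$, $N\ge3$, with positive Fourier transform, and let $\mu$ minimize the associated interaction energy with confinement $V$. Bullion-Gauthier and Xiao proved that $V\in H^2_{\rm loc}$ implies $\mu\in L^2$, and asked about other exponents. For kernels that are smooth outside the origin, we show that $V\in W^{2,p}_{\rm loc}$ implies $\mu\in L^p$ whenever $1<p<p_W$, where $p_W>2$. We also show that no exponent larger than $2$ works for all kernels: for every $N\ge3$ and every $p>2$, there are a smooth kernel and a $C^\infty$ confinement for which $\mu\notin L^p$.
\end{abstract}

\section{Introduction}

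\noindent\textit{Setting and main results.}
Let $N\ge3$. The energy of a probability measure $\nu$ on $\R^N$ is
\[
\mE(\nu)=\int_{\R^N}\int_{\R^N}W(x-y)\dd\nu(y)\dd\nu(x)+\int_{\R^N}V\dd\nu .
\]
We call the kernel $W$ \emph{admissible} if it satisfies the two hypotheses of Bullion-Gauthier and Xiao \cite{BX}:
\begin{gather}
W(x)=|x|^{2-N}\Psi(x/|x|),\quad\text{with $\Psi\in C(\Sp^{N-1})$ even and positive},\tag{HW}\label{HW}\\
\widehat W(\xi)=|\xi|^{-2}m(\xi/|\xi|),\quad\text{with } 0<m_0\le m\le m_1<\infty .\tag{HFW}\label{HFW}
\end{gather}
We call it \emph{smooth} if $\Psi\in C^\infty$. In that case $m\in C^\infty$ as well \cite[Theorem 7.1.18]{Ho}. The model case is
\[
W_\alpha(x)=|x|^{2-N}+\alpha\,x_1^2|x|^{-N},\qquad -1<\alpha<N-2 .
\]
For $1<p<\infty$, our hypothesis on the confinement is
\begin{equation}
V\in C^0\cap W^{2,p}_{\rm loc}(\R^N),\qquad V\ge0,\qquad V(x)\to\infty\text{ as }|x|\to\infty .\tag{HV$_p$}\label{HV}
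\end{equation}
The functional $\mE$ then has exactly one minimizer $\mu$, and its support is compact \cite[Proposition A.1]{BX}. We identify an absolutely continuous measure with its density.

The main theorem of \cite{BX} states that $\mu\in L^2$ if $W$ is admissible and (HV$_2$) holds. Its authors expected $L^p$ regularity for some $p>2$ depending on $N$, and asked whether \eqref{HV} implies $\mu\in L^p$ when $p\ne2$. Our first result gives a positive answer in a range of exponents that depends on the kernel.

\begin{theorem}\label{pos}
Let $W$ be smooth and admissible. There exists $p_W\in(2,\infty]$ such that, if $1<p<p_W$ and $V$ satisfies \eqref{HV}, then $\mu\in L^p$. For $W=W_\alpha$, one can take $p_W=1+(N-2)/|\alpha|$.
\end{theorem}

Our second and main result shows that the dependence on the kernel cannot be removed, however regular $V$ is.

\begin{theorem}\label{neg}
Let $N\ge3$ and $1/2<\sigma<1$. There exist a smooth admissible kernel $W$ and a non-negative coercive $V\in C^\infty(\R^N)$ such that, near the origin, $\mu$ coincides with a non-trivial function of $(x_1,x_2,x_3)$ which is homogeneous of degree $\sigma-2$. In particular,
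\[
\mu\notin L^p\quad\text{for every } p\ge\frac3{2-\sigma}.
\]
\end{theorem}

Since $3/(2-\sigma)\to2$ as $\sigma\to1/2$, the two theorems determine the range of exponents.

\begin{corollary}
Let $N\ge3$ and $1<p<\infty$. Condition \eqref{HV} implies $\mu\in L^p$ for all smooth admissible kernels if and only if $p\le2$.
\end{corollary}

\noindent\textit{Motivation and previous results.}
For the Coulomb kernel, the potential $W*\mu$ solves the classical obstacle problem. The density $\mu$ is then a multiple of $\Delta V$ on the set where it is positive, so it is as integrable as $\Delta V$; see Kinderlehrer and Stampacchia \cite[Chapter IV]{KS} and Carrillo, Delgadino, and Mellet \cite{CDM}.

For anisotropic kernels, most of the literature concerns a quadratic confinement. The minimizer is then uniformly distributed on an ellipsoid. This was proved by Carrillo \textit{et al.} \cite{CMMRSV} for $W_\alpha$, and by Mateu \textit{et al.} \cite{MMRSV} and Carrillo and Shu \cite{CS} for general kernels in $\R^3$; see Frank \textit{et al.} \cite{FMMRSV} for Riesz kernels. The singular minimizers found in \cite{MMRSV,CS} occur only when $m$ has zeros. Theorem \ref{neg} shows that, with a general smooth confinement, the density may be unbounded even though $m>0$.

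To our knowledge, \cite{BX} is the only earlier regularity result for general admissible kernels and general $V$. For the more singular anisotropic Riesz kernels, Carrillo, Guimar\~aes, Padilla-Garza, and Shu \cite{CGPS} recently obtained $L^p$ and $L^\infty$ bounds for the gradient flow of $\mE$. They assume, among other things, that $\Delta W$ has a sign outside the origin. In our setting $\Delta W$ has zero mean on spheres, so such a condition is not available.

\medskip
\noindent\textit{Comments on the proofs.}
Both halves of Theorem \ref{pos} start from the $L^2$ theorem of \cite{BX}. For $p>2$ we use a Neumann series, following Bojarski \cite{Bo} and Meyers \cite{Me}. For $p<2$ we test the Euler--Lagrange conditions with a truncated regularization of $\mu$, whose scale is adapted to a level set of the maximal function. Integrating over the levels is an idea of Lewis \cite{Le}. Our test function, together with the positivity of $W$, allows us to reach every $p>1$.

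For Theorem \ref{neg} we choose the operator last, so as to fit a homogeneous singular solution, as in De Giorgi's example for elliptic systems \cite{DG}. We look for homogeneous functions $u,h\ge0$ in $\R^3$ with $uh=0$, and we want $\widehat W=\widehat u/\widehat h$ to be positive. The problem is thus to make the signs of two Fourier transforms agree. Sign questions of this kind are familiar in convex geometry; see Koldobsky \cite{Ko}.

We place $h$ near a plane and two double cones, and let it oscillate at a high angular frequency $k$. An oscillation of relative size $k^{1/2-\sigma}$ changes $\widehat h$ by about $k^{1/2}$, which creates many changes of sign. Near these zeros of $\widehat h$ we are able to prescribe the angular mean of $\widehat u$. The price is an error of size $k^{1/2-\sigma}$ in the second derivatives of $u$, which is small precisely when $\sigma>1/2$.

\smallskip
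Section \ref{sec:Lp} contains the proof of Theorem \ref{pos}. In Section \ref{sec:red}, we deduce Theorem \ref{neg} from the existence of a homogeneous solution, which is constructed in Section \ref{sec:con}. Appendix \ref{app} deals with the passage from $\R^3$ to $\R^N$.

\section{\texorpdfstring{$L^p$}{Lp} estimates}\label{sec:Lp}

We use the convention $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$, and $E$ is the Newtonian kernel, $\widehat E=|\xi|^{-2}$. Let $T$ be the Fourier multiplier with symbol $m(\xi/|\xi|)$, so that $-\Delta(W*f)=Tf$. It is self-adjoint on $L^2$, and $m_0\le T\le m_1$. When $W$ is smooth, $T$ is bounded on $L^q$ for $1<q<\infty$ \cite[Chapters II and III]{St}.

Assume for the moment that (HV$_2$) holds. Then $\mu\in L^2$ by \cite[Theorem 1.1]{BX}. Set $c_\mu=\int(W*\mu+V/2)\dd\mu$. By \cite[Lemma 2.1]{BX}, we have $W*\mu+V/2\ge c_\mu$ Lebesgue a.e., with equality $\mu$-a.e. Choose $\chi\in C_c^\infty(\R^N;[0,1])$ equal to $1$ on $\supp\mu$, and put
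\begin{equation}\label{defu}
f=\chi\,(V/2-c_\mu),\qquad F=\Delta f,\qquad u=W*\mu+f .
\end{equation}
Since $u=\chi\,(W*\mu+V/2-c_\mu)+(1-\chi)W*\mu$, we obtain
\begin{equation}\label{EL}
u\ge0\ \text{ and }\ u\mu=0\ \text{ a.e.},\qquad \nabla u\in H^1,\qquad \Delta u=F-T\mu .
\end{equation}
Moreover, $u=O(|x|^{2-N})$ at infinity.

\begin{lemma}\label{above}
Let $W$ be admissible and $p>2$. Assume that, for some $t>0$, the operator $I-tT$ has norm less than $1$ on both $L^2$ and $L^p$. Then \eqref{HV} implies $\mu\in L^p$.
\end{lemma}

\begin{proof}
The function $u\in H^2_{\rm loc}$ vanishes a.e.\ on $S=\{\mu>0\}$, hence so does $\Delta u$. Thus $\mu$ is a fixed point of
\[
\nu\mapsto\one_S\big((I-tT)\nu+tF\big).
\]
Since $F\in L^2\cap L^p$, this map is a contraction of $L^2$ and also of $L^2\cap L^p$. Its unique fixed point in $L^2$ therefore belongs to $L^p$.
\end{proof}

Below the exponent $2$ we prove an a priori estimate.

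\begin{lemma}\label{below}
Let $W$ be smooth and admissible, let \textup{(HV$_2$)} hold, and let $1<p<2$. Then $\|\mu\|_{L^p}\le C\|F\|_{L^p}$, where $C$ depends only on $N$, $p$, and $W$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{pos} granted Lemma \ref{below}]
The operator $I-T/m_1$ has norm at most $1-m_0/m_1$ on $L^2$, and it is bounded on $L^4$. By interpolation, its norm on $L^p$ is less than $1$ for $p$ in some interval $[2,p_W)$. Lemma \ref{above} settles the case $2<p<p_W$.

For $W_\alpha$, the operator $T$ is a positive multiple of $I+\frac{\alpha}{N-2}R$, where $R$ has symbol $(\xi_2^2+\dots+\xi_N^2-\xi_1^2)/|\xi|^2$; see \cite{CMMRSV}. For $p\ge2$, the norm of $R$ on $L^p$ is at most $p-1$ \cite{NV,BM}. Lemma \ref{above} thus applies when $|\alpha|(p-1)<N-2$.

Now let $1<p<2$. Let $V_n$ be standard mollifications of $V$, and let $\mE_n$ and $\mu_n$ be the corresponding energies and minimizers. The constants $c_{\mu_n}\in[0,\mE_n(\mu)]$ are bounded, and $V_n\le2c_{\mu_n}$ on $\supp\mu_n$. Hence all the supports lie in one ball, and we may use the same $\chi$ in \eqref{defu} for all $n$. By Lemma \ref{below}, $(\mu_n)$ is bounded in $L^p$. A subsequence converges weakly to a probability density $\nu\in L^p$. Lower semicontinuity and the locally uniform convergence of $V_n$ give
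\[
\mE(\nu)\le\liminf\mE_n(\mu_n)\le\lim\mE_n(\mu)=\mE(\mu).
\]
Therefore $\mu=\nu\in L^p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{below}]
We write $\|\cdot\|$ for the $L^2$ norm and $M$ for the Hardy--Littlewood maximal operator. The main part of the proof consists of showing that
\begin{equation}\label{level}
\int_{\{M\mu\le\lambda\}}\mu^2\dd x\le C\,\Theta(\lambda)\quad\text{for all }\lambda>0,\qquad \Theta(\lambda)=\int\min\{F^2,\lambda|F|\}\dd x .
\end{equation}

\step{Step 1. The test function.}
The set $G=\{M\mu\le\lambda\}$ is closed, and its complement is bounded. Let $\delta>0$. Let $\ve\in(0,1/2)$ and $K\ge1$ be constants, to be chosen in terms of $N$ and $W$. Set
\[
r(x)=\delta+\ve\dist(x,G),\qquad\Lambda=K\lambda .
\]
Then $r(x)/2\le r\le3r(x)/2$ in $B(x,r(x))$. Since $G$ has a point within distance $r(x)/\ve$ of $x$,
\begin{equation}\label{mass}
\mu\big(B(x,r(x))\big)\le C_\ve\,\lambda\, r(x)^N .
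\end{equation}
Let $w$ be the solution of the linear equation
\begin{equation}\label{eqw}
w-r^2\Delta w=\mu\,(1-w/\Lambda).
\end{equation}
It is obtained by dividing by $r^2$ and applying the Lax--Milgram lemma in $H^1\cap L^2(\mu)$. Testing with $w^-$ and $(w-\Lambda)^+$ gives $0\le w\le\Lambda$, and therefore $w\in H^2$. By \eqref{EL} and \eqref{eqw}, $u\Delta w=uw/r^2\ge0$. Integrating by parts, with a cut-off of $u$ at infinity, we find $\int w\Delta u\ge0$. In other words,
\begin{equation}\label{test}
\int(Tw)\,(w-r^2\Delta w)+\frac1\Lambda\int\mu\,w\,Tw=\int w\,T\mu\le\int wF .
\end{equation}

\step{Step 2. The first term in \eqref{test}.}
Calder\'on's commutator theorem \cite{Ca} gives
\[
\|rT\partial_jw-T(r\partial_jw)\|\le C\|\nabla r\|_{L^\infty}\|w\|\le C\ve\|w\| .
\]
Hence
\[
-\int r^2(Tw)\Delta w=\sum_j\int r\partial_jw\,\big(rT\partial_jw+2(\partial_jr)Tw\big)\ge m_0\|r\nabla w\|^2-C\ve\|r\nabla w\|\,\|w\| .
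\]
Put $X^2=\|w\|^2+\|r\nabla w\|^2$. We fix $\ve$ so small that the first term in \eqref{test} is at least $m_0X^2/2$.

\step{Step 3. The second term in \eqref{test}.}
Let $\psi\in C_c^\infty(B_1;[0,1])$ be radial and equal to $1$ near $0$. Set
\[
k=-\Delta\big((1-\psi)W\big),\qquad\varphi=-\Delta\big((1-\psi)E\big).
\]
Write $\psi^\rho=\psi(\cdot/\rho)$ and $k_\rho=\rho^{-N}k(\cdot/\rho)$, and define $\varphi_\rho$ like $k_\rho$. At almost every point and for all $\rho>0$,
\begin{equation}\label{split}
Tw=(\psi^\rho W)*(-\Delta w)+k_\rho*w,\qquad w=(\psi^\rho E)*(-\Delta w)+\varphi_\rho*w .
\end{equation}
We have $\varphi\in C_c^\infty$ and $\int\varphi=1$, so $|k-T\varphi|\le C(1+|x|)^{-N-1}$. As in Cotlar's inequality, it follows that
\begin{equation}\label{cotlar}
|k_\rho*w(x)|+|\varphi_\rho*w(x)|\le C\inf_{B(x,\rho)}\Phi,\qquad\Phi=Mw+M(Tw).
\end{equation}

We take $\rho=\rho(x)=\vartheta r(x)$, with $\vartheta\in(0,1/2]$. By \eqref{eqw}, $\Delta w\le4r(x)^{-2}w$ in $B(x,r(x))$. Let $w^*$ be the supremum of the means of $w$ over the spheres $\partial B(x,s)$, $s\le\rho$. Green's formula gives $w^*\le w(x)+\frac2N\vartheta^2w^*$ for a.e.\ $x$, whence $w^*\le2w(x)$.

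By \eqref{HW}, $c_0E\le W\le C_0E$ with $c_0>0$. Consequently,
\[
\big(\psi^\rho(W-c_0E)\big)*(-\Delta w)(x)\ge-4C_0\,r(x)^{-2}\,(\psi^\rho E)*w(x)\ge-C\vartheta^2w(x).
\]
For a small fixed $\vartheta$, we combine this with \eqref{split} and \eqref{cotlar} to obtain
\[
Tw(x)\ge\frac{c_0}2w(x)-C\inf_{B(x,\rho(x))}\Phi,\quad\text{hence}\quad (w\,Tw)(x)\ge-\frac{C}{r(x)^N}\int_{B(x,\rho(x))}\Phi^2 .
\]
If $x'\in B(x,\rho(x))$, then $x\in B(x',r(x'))$ and $r(x)\ge 2r(x')/3$. Fubini's theorem and \eqref{mass} thus yield
\[
\int\mu\,w\,Tw\ge-C\lambda\|\Phi\|^2\ge-C\lambda\|w\|^2 .
\]
We fix $K$ so large that the second term in \eqref{test} is at least $-m_0X^2/4$.

\step{Step 4. Proof of \eqref{level}.}
Since $0\le w\le K\lambda$, Steps 1--3 give
\[
\frac{m_0}4X^2\le X\,\|F\one_{\{|F|\le\lambda\}}\|+K\lambda\int_{\{|F|>\lambda\}}|F| .
\]
Thus $X^2\le C\Theta(\lambda)$, uniformly in $\delta$. Let $g=\mu\one_G$, so that $0\le g\le\lambda$, and let $g_\delta$ be its mollification at scale $\delta$. We have $r\le2\delta$ on $\supp g_\delta$, hence $\|r\nabla g_\delta\|\le C\|g\|$. Testing \eqref{eqw} with $g_\delta$ gives
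\[
\int\mu g_\delta\le CX\big(\|g\|+\Lambda^{-1}\|\mu g_\delta\|\big).
\]
As $\delta\to0$, the left-hand side tends to $\|g\|^2$, and $\|\mu g_\delta\|\to\|g^2\|\le\lambda\|g\|$. This proves \eqref{level}.

\step{Step 5. Conclusion.}
Multiplying \eqref{level} by $\lambda^{p-3}$ and integrating over $(0,\infty)$, we get $\int\mu^2(M\mu)^{p-2}\le C\int|F|^p$. By H\"older's inequality and the maximal theorem,
\[
\int\mu^p\le\Big(\int\mu^2(M\mu)^{p-2}\Big)^{p/2}\Big(\int(M\mu)^p\Big)^{1-p/2}\le C\Big(\int|F|^p\Big)^{p/2}\Big(\int\mu^p\Big)^{1-p/2}.
\]
The last integral is finite, because $\mu\in L^2$ has compact support. The lemma follows.
\end{proof}

\section{A homogeneous obstacle problem}\label{sec:red}

From now on, $\sigma\in(1/2,1)$ is fixed. Theorem \ref{neg} rests on the following result.

\begin{proposition}\label{hom}
There exist a number $\eta>0$, a closed cone $S\subset\R^3$ with non-empty interior whose boundary is smooth outside the origin, two $\sigma$-homogeneous functions $g\in C^\infty(\R^3\setminus\{0\})$ and $u\in C^1(\R^3\setminus\{0\})$, and an even $(-1)$-homogeneous function $W_1\in C^\infty(\R^3\setminus\{0\})$, with the following properties.
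\begin{enumerate}
\item[(i)] $u\ge0$ in $\R^3$, $u=0$ on $S$, and $\Delta g>0$ on $S\setminus\{0\}$.
\item[(ii)] $\Delta u=(\Delta g)\one_{S^c}$, and $u|_{S^c}$ extends smoothly across $\partial S\setminus\{0\}$.
\item[(iii)] $\widehat W_1\ge0$, and no non-zero normal vector to $\partial S\setminus\{0\}$ lies in $\supp\widehat W_1$.
\item[(iv)] With $h=\eta^{-1}(\Delta g)\one_S$, we have $\widehat u=(\widehat W_1+\eta|\xi|^{-2})\widehat h$ in $\R^3\setminus\{0\}$.
\end{enumerate}
\end{proposition}

In $\R^3$, Fourier inversion in polar coordinates gives
\[
W_1(x)=\frac1{8\pi^2|x|}\int_{\Sp^2\cap x^\perp}\widehat W_1\ge0 .
\]
Hence $W_3=W_1+\eta E$ is a smooth admissible kernel in $\R^3$. We first turn $h$ into a compactly supported density.

\begin{lemma}\label{cut}
There exist compactly supported functions $u_0,h_0\ge0$ in $\R^3$ such that $h_0\in L^2$, $h_0=h$ in $B_1$, $u_0=0$ on $\supp h_0$, and $u_0-W_3*h_0$ is smooth and bounded.
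\end{lemma}

\begin{proof}
Put $t=2-|x|$. Let $\chi\in C_c^\infty$ be equal to $1$ in $B_1$, positive in $B_2$, equal to $e^{-1/t}$ for small $t>0$, and zero outside $B_2$. Set $u_0=\chi u$.

Let $d$ be the signed distance to $\partial S$, positive inside $S$, and let $\tilde u$ be the extension in (ii). The function $G=2\nabla\chi\cdot\nabla\tilde u+\tilde u\Delta\chi$ is supported in $\{1\le|x|\le2\}$. Since $\tilde u$ and $\nabla\tilde u$ vanish on $\partial S$,
\[
|G|\le C\chi\,(d/t^2+d^2/t^4)\quad\text{for small }d\ge0 .
\]
Let $\psi\in C^\infty(\R;[0,1])$ be equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For small $\delta>0$, define
\[
F=\chi\Delta g+\psi\big(d/(\delta t^2)\big)\,G\quad\text{in }B_2,\qquad F=0\quad\text{elsewhere}.
\]
This function is smooth outside the origin, because $\chi$ is flat on $\partial B_2$. On $S$ we have $F\ge\chi(\Delta g-C\delta)\ge0$. Set $h_0=\eta^{-1}F\one_S$. It belongs to $L^2$, because $2(\sigma-2)>-3$.

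Outside the origin, $\Delta u_0=F\one_{S^c}=F-\eta h_0$. Thus $u_0-\eta E*h_0$ is smooth there. Over $\R^3\setminus\{0\}$, the wave front set of $h_0$ is contained in the conormal bundle of $\partial S$. By (iii), $W_1*h_0$ is therefore smooth outside the origin too.

It remains to examine the origin. Let $\widehat W_\flat=(1-\vartheta)\widehat W_3$, where $\vartheta\in C_c^\infty$ equals $1$ near $0$. The kernel $W_\flat$ is smooth outside the origin, and it decays rapidly together with its derivatives. We write
\[
u-W_3*h_0=(u-W_\flat*h)+(W_\flat-W_3)*h_0+W_\flat*(h-h_0).
\]
The first two terms have compactly supported Fourier transforms, the first one by (iv), so they are smooth. The third is smooth in $B_1$. Finally, $u_0-W_3*h_0$ is bounded, since it is smooth and tends to $0$ at infinity.
\end{proof}

For $N>3$, we write points of $\R^N=\R^3\times\R^{N-3}$ as $(x,z)$ and frequencies as $(\xi,\zeta)$. The next lemma is proved in Appendix \ref{app}.

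\begin{lemma}\label{ext}
For $N>3$, there exist a smooth admissible kernel $W$ in $\R^N$ and $\delta>0$ such that $\widehat W(\xi,\zeta)=\widehat W_3(\xi)$ whenever $|\zeta|<\delta|\xi|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{neg} granted Proposition \ref{hom}]
If $N=3$, set $W=W_3$, $\nu=h_0$, and $U=u_0$. If $N>3$, take $W$ from Lemma \ref{ext} and set $\nu=h_0\otimes\chi_1$ and $U=u_0\otimes\chi_1$, where $0\le\chi_1\in C_c^\infty(\R^{N-3})$ equals $1$ near $0$. The Fourier transform of $W*\nu-(W_3*h_0)\otimes\chi_1$ is
\[
\big(\widehat W(\xi,\zeta)-\widehat W_3(\xi)\big)\,\widehat h_0(\xi)\,\widehat\chi_1(\zeta).
\]
It vanishes for $|\zeta|<\delta|\xi|$, so it is integrable against every polynomial. In both cases, $U-W*\nu$ is therefore smooth and bounded. Multiplying $U$ and $\nu$ by the same constant, we may assume that $\int\nu=1$.

Let $\varphi\ge0$ be smooth, coercive, and zero on $\supp\nu$. Set
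\[
V=2(U-W*\nu)+\varphi+C,
\]
with $C$ so large that $V\ge0$. The minimizer $\mu$ belongs to $L^2$, by \cite[Theorem 1.1]{BX}. Since $2U+\varphi\ge0$ vanishes on $\supp\nu$,
\[
0\ge\mE(\mu)-\mE(\nu)=\int(2U+\varphi)\dd\mu+(2\pi)^{-N}\int\widehat W\,|\widehat\mu-\widehat\nu|^2 .
\]
Hence $\mu=\nu$, which is a positive multiple of $h(x_1,x_2,x_3)$ near the origin.
\end{proof}

\section{Construction of the homogeneous solution}\label{sec:con}

In this section we prove Proposition \ref{hom}. We use the coordinates
\[
x=r(\cos\theta,\sin\theta,y),\qquad\xi=r(\cos\phi,\sin\phi,\tau),\qquad r>0,
\]
and identify a homogeneous function with its restriction to $\{r=1\}$. All our functions are even in $y$ (or $\tau$) and $\pi$-periodic in the angle, so we only consider $y,\tau\ge0$. We call a function \emph{zonal} if it does not depend on the angle. For a $\sigma$-homogeneous $g$, the restriction of $\Delta g$ is
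\begin{equation}\label{L}
Lg=(1+y^2)\partial_y^2g+(1-2\sigma)y\,\partial_yg+\sigma^2g+\partial_\theta^2g .
\end{equation}

For $\nu\notin\mathbb Z$, let $|t|^\nu$ denote the even homogeneous distribution on $\R$. Its Fourier transform is
\begin{equation}\label{1d}
-2\,\Gamma(1+\nu)\sin(\pi\nu/2)\,|t|^{-1-\nu}.
\end{equation}
The constant in \eqref{1d} is negative for $\nu=\sigma$ and $\nu=-1-\sigma$, and positive for $\nu=2+\sigma$. For even $j\ge0$ and $|s|\ne1$, set
\[
\kappa_j^\nu(s)=\int_0^{2\pi}|\cos\theta-s|^\nu\cos j\theta\dd\theta,\qquad P_j=\kappa_j^\sigma,\qquad Q_j=\kappa_j^{-1-\sigma}.
\]
These functions are even and smooth for $|s|\ne1$, because the zeros of $\cos\theta-s$ are simple.

For $\rho$ with bounded support in $\tau$, define the $\sigma$-homogeneous function
\[
\mC\rho(x)=\int_0^\infty\!\!\int_0^{2\pi}\rho(\phi,\tau)\,|x\cdot(\cos\phi,\sin\phi,\tau)|^\sigma\dd\phi\dd\tau .
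\]
For finite sums $\rho=\sum_j\rho_j(\tau)\cos j\phi$, it is given by
\[
\mC\rho=\sum_j\cos j\theta\int_0^\infty\rho_j(\tau)P_j(\tau y)\dd\tau .
\]
For finite sums $H=\sum_jH_j(y)\cos j\theta$ with bounded support in $y$, define
\[
\mA H=\sum_j\cos j\phi\int_0^\infty H_j(y)Q_j(\tau y)\dd y .
\]
This is well defined and smooth at those $\tau$ for which $\tau y\ne1$ on $\supp H$. We apply \eqref{1d} along the lines through the origin and use $\dd x=r^2\dd r\dd\theta\dd y$. This gives constants $c_1,c_2>0$ such that
\begin{equation}\label{FT}
\widehat{\mC\rho}=-c_1r^{-3-\sigma}\rho,\qquad\big(r^{\sigma-2}H\big)^\wedge=-c_2r^{-1-\sigma}\mA H .
\end{equation}
The first identity holds outside the origin, and the second wherever $\mA H$ is defined.

We will take $g=\mC\rho$ and $h=r^{\sigma-2}H$. In view of \eqref{FT}, the main requirement is that \emph{$\rho/\mA H$ be smooth and non-negative}. We proceed as follows.

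\step{Step 1.} We describe the frequencies at which $\mA H$ will change sign.

\step{Step 2.} We construct a zonal $\bar g\ge0$ that vanishes exactly at $y_0=0$, $y_1=1$, and $y_2=2$.

\step{Step 3.} We let $H$ be an oscillating measure on $\{y=y_i\}$, and we perturb $\bar g$ so as to match the sign of $\mA H$.

\step{Step 4.} We thicken the support of $H$ and conclude by a fixed point argument.

\smallskip
We will need the following properties of $P_j$ and $Q_j$.

\begin{lemma}\label{asy}
\begin{enumerate}
\item[(i)] $Q_0(0)<0$, and $P_0^{(2n)}(0)\ne0$ for all $n\ge0$.
\item[(ii)] For $\nu\in\{\sigma,-1-\sigma\}$, there is $\gamma_\nu>0$ such that, for $|s|<1$,
\[
\kappa_j^\nu(s)=-\gamma_\nu\, j^{-1-\nu}\Big((1-s^2)^{\nu/2}\cos(j\arccos s)+R_j(s)\Big),
\]
where $R_j^{(n)}=O(j^{n-1})$ locally uniformly as $j\to\infty$, for each $n\ge0$. Locally uniformly in $|s|>1$, $\kappa_j^\nu$ and its derivatives decay faster than any power of $j$.
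\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from the two identities
\[
\kappa_0^\nu(0)=2\sqrt\pi\,\frac{\Gamma((1+\nu)/2)}{\Gamma(1+\nu/2)},\qquad(\kappa_0^\nu)''=\nu(\nu-1)\kappa_0^{\nu-2}.
\]
In (ii), the integrand is smooth away from $\theta=\pm\alpha$, where $\alpha=\arccos s$. Near $\alpha$ we have $|\cos\theta-s|^\nu=|t|^\nu b(t,s)$, with $t=\theta-\alpha$, $b$ smooth, and $b(0,s)=(1-s^2)^{\nu/2}$. After a cut-off in $t$, \eqref{1d} gives
\[
\int|t|^\nu b(t,s)e^{ijt}\dd t=-2\,\Gamma(1+\nu)\sin(\pi\nu/2)\,b(0,s)\,j^{-1-\nu}+O(j^{-2-\nu}),
\]
and this expansion can be differentiated in $s$. We multiply by $e^{ij\alpha}$ and add the conjugate contribution of $-\alpha$. For $|s|>1$, the integrand is smooth.
\end{proof}

\subsection*{Step 1. Nodes}

For an even function $g$ of $y$, set
\[
Jg=\big(g(0),g''(0),g(1),g'(1),g''(1),g(2),g'(2),g''(2)\big)\in\R^8 .
\]
Let $J_jg$ be obtained from $Jg$ by multiplying each entry $g^{(n)}(y_i)$ by $-\gamma_\sigma^{-1}j^{1+\sigma-n}$. When $\tau y_i<1$, we write $\alpha_i=\arccos(\tau y_i)$ and $s_i=\sin\alpha_i$. For $0<\tau<1/2$ and $j\in4\mathbb N$, Lemma \ref{asy} gives
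\begin{gather}
J_j[P_j(\tau\,\cdot)]=v(\tau,j\alpha_1,j\alpha_2)+O(1/j),\quad\text{where}\label{jet}\\
v(\tau,\beta_1,\beta_2)=\Big(1,\,-\tau^2,\,\big(s_i^\sigma\cos\beta_i,\ \tau s_i^{\sigma-1}\sin\beta_i,\ -\tau^2s_i^{\sigma-2}\cos\beta_i\big)_{i=1,2}\Big).\notag
\end{gather}

Let $\sum'$ denote the sum over those $i\in\{1,2\}$ for which $\tau y_i<1$. A \emph{node} is a triple $(\tau,\beta_1,\beta_2)$, with $\tau\in(0,1)\setminus\{1/2\}$, such that
\begin{equation}\label{node}
{\sum}'s_i^{-1-\sigma}\cos\beta_i=0
\end{equation}
and $\cos2\beta_1\ne0$. Its \emph{sign} is the sign of $\cos2\beta_1$.

If $\tau>1/2$, then \eqref{node} means that $\cos\beta_1=0$, so there are nodes at $\tau$ and they are negative. If $\tau<1/2$, then $s_2<s_1$, so \eqref{node} can be solved for $\beta_2$ whatever $\beta_1$ is. Hence there are nodes of both signs at $\tau$. In this second case, $|\sin\beta_2|\ge|\sin\beta_1|$ and $\sin\beta_2\ne0$. It follows that, at every node,
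\begin{equation}\label{nondeg}
{\sum}'y_is_i^{-2-\sigma}\sin\beta_i\ne0 .
\end{equation}

\begin{lemma}\label{span}
As $(\tau,\beta_1,\beta_2)$ runs over the nodes with $\tau<1/2$, each of the three families
\begin{equation}\label{fam}
J[P_0(\tau\,\cdot)],\qquad v(\tau,\beta_1,\beta_2),\qquad v(\tau,2\beta_1,2\beta_2)
\end{equation}
spans $\R^8$.
\end{lemma}

\begin{proof}
Suppose that a linear form vanishes on the first family. Differentiating at $\tau=0$ and using Lemma \ref{asy}(i), we see that it vanishes on $J[y^{2n}]$ for all $n$. By Hermite interpolation, it is zero.

Now let $l\in\{1,2\}$, and suppose that a linear form vanishes on the vectors $v(\tau,l\beta_1,l\beta_2)$. By continuity, all solutions of \eqref{node} with $0<\tau<1/2$ satisfy an identity
\[
\Pi_0(\tau)+\sum_{i=1}^2\Big(s_i^{\sigma-2}\,\Pi_i(\tau)\cos l\beta_i+A_i\,\tau s_i^{\sigma-1}\sin l\beta_i\Big)=0 .
\]
Here $\Pi_0$ is a combination of $1$ and $\tau^2$, and $\Pi_i$ is a combination of $s_i^2$ and $\tau^2$. We must show that these polynomials and the constants $A_i$ vanish. Changing the sign of one $\beta_i$ gives $A_i=0$.

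If $l=2$, take $\beta_1=\beta_2=\pi/2$. Then
\[
\Pi_0=(1-\tau^2)^{\sigma/2-1}\Pi_1+(1-4\tau^2)^{\sigma/2-1}\Pi_2 .
\]
The branch point at $\tau=1/2$ forces $\Pi_2=0$. The one at $\tau=1$ then forces $\Pi_1=0$, and so $\Pi_0=0$.

If $l=1$, the same choice gives $\Pi_0=0$. Taking next $\cos\beta_1\ne0$ and using \eqref{node}, we get
\[
(1-\tau^2)^{\sigma-1/2}\,\Pi_1=(1-4\tau^2)^{\sigma-1/2}\,\Pi_2 .
\]
Since $\sigma-1/2\notin\mathbb Z$, we conclude as before.
\end{proof}

\subsection*{Step 2. A zonal model}

A \emph{profile} is a continuous zonal $\sigma$-homogeneous function $g$ which is $C^2$ near the points $y_i$, satisfies $g(y_i)=g'(y_i)=0<g''(y_i)$, and is positive elsewhere on $\Sp^2$, poles included.

\begin{lemma}\label{model}
There exist finitely many nodes $(\tau_n,\beta_{1,n},\beta_{2,n})$ with distinct $\tau_n$, weights $w_n\ne0$ having the signs of these nodes, and a non-positive $\rho_*\in C_c^\infty((1,\infty))$, such that
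\[
\bar g=\mC\Big(\rho_*+\sum_nw_n\delta_{\tau_n}\Big)
\]
is a profile. Moreover, there are three sets $\mN_0,\mN_1,\mN_2$ of eight indices, with $\tau_n<1/2$, which yield bases of $\R^8$ in the first, second, and third family in \eqref{fam}, respectively.
\end{lemma}

\begin{proof}
Choose $24$ nodes that give the three bases, using Lemma \ref{span}. After a small perturbation, their $\tau_n$ are distinct.

We will use the following observation twice. Let $g$ be a profile, and let zonal functions converge to $g$ uniformly on $\Sp^2$ and in $C^2$ on a fixed neighborhood of the $y_i$. By adding $o(1)$ multiples of the functions $\mC\delta_{\tau_n}$, $n\in\mN_0$, we can give them the same vector $J$ as $g$. After this correction, they are eventually profiles.

Let $g^a\ge0$ be a non-zero zonal $\sigma$-homogeneous function, smooth on $\Sp^2$, that vanishes for $y\le3$. If $\tau\ge1/2$ or $\xi$ is vertical, then the plane $\xi^\perp$ misses $\Sp^2\cap\supp g^a$. For such $\xi$, \eqref{1d} with $\nu=2+\sigma$ gives
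\[
\widehat{g^a}(\xi)=c\int_{\Sp^2}g^a(\omega)\,|\xi\cdot\omega|^{-3-\sigma}\dd\omega>0 .
\]
For small $\delta>0$, the function
\[
g^b=g^a+\delta\,|x|^{\sigma-10}\,x_3^2\,(x_3^2-r^2)^2(x_3^2-4r^2)^2
\]
is thus a smooth profile whose Fourier transform is positive at these $\xi$.

Multiply $\widehat{g^b}$ by zonal $0$-homogeneous cut-off functions, with values in $[0,1]$, that remove shrinking neighborhoods of $\tau=1/2$, of $\tau=1$, and of the poles. The products converge to $\widehat{g^b}$ in $H^s(\Sp^2)$ for every $s<1/2$. The map $\widehat g|_{\Sp^2}\mapsto g|_{\Sp^2}$ multiplies spherical harmonics of even degree $\ell$ by a constant multiple of
\[
(-1)^{\ell/2}\,\frac{\Gamma((\ell-\sigma)/2)}{\Gamma((\ell+3+\sigma)/2)}=O(\ell^{-3/2-\sigma});
\]
see \cite[Chapter IV, Theorem 4.1]{SW}, continued analytically in the degree of homogeneity. The corresponding functions therefore converge to $g^b$ in $H^{s'}(\Sp^2)$ for all $s'<2+\sigma$. Since $2+\sigma>5/2$ and the functions are zonal, they converge uniformly, and in $C^2$ away from the poles.

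By \eqref{FT} and the observation, we obtain a profile $\mC(\rho'+\rho_*)$. Here $\rho_*$ is as in the statement, and $\rho'$ is a finite measure, compactly supported in $[0,1)\setminus\{1/2\}$ and non-positive on $(1/2,1)$.

Finally, give each of the $24$ nodes the weight $w_n=\pm1$, according to its sign. Approximate $\rho'-\sum w_n\delta_{\tau_n}$ weakly by finite combinations of Dirac masses at other points of $(0,1)$. We keep the total variation bounded, the supports in a fixed compact subset of $[0,1)\setminus\{1/2\}$, and the masses in $(1/2,1)$ negative. The images under $\mC$ converge uniformly on $\Sp^2$ and in $C^2$ near the $y_i$. The observation applies again, and it changes the weights with $n\in\mN_0$ only by $o(1)$. At each new point we choose a node with the sign of the mass.
\end{proof}

\subsection*{Step 3. Matching the signs}

Let $k\in4\mathbb N$ be large. On $\{y=y_i\}$ we place the density $\lambda_i(\theta)=\sum_{l=0}^2\lambda_{i,l}\cos lk\theta$, where
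\begin{align*}
\lambda_0&=M,\\
\lambda_1&=1+k^{1/2-\sigma}\cos k\theta+B(2k)^{-\sigma}\cos2k\theta,\\
\lambda_2&=1+k^{1/2-\sigma}\cos k\theta .
\end{align*}
The constants $M,B>0$ are chosen below, independently of $k$. The $\lambda_i$ are positive for large $k$. Set
\[
a^*=\mA\Big(\sum_i\lambda_i\delta_{y_i}\Big)=\sum_{l=0}^2a_l^*(\tau)\cos lk\phi .
\]
With $z=\cos k\phi$, this is the polynomial $(a_0^*-a_2^*)+a_1^*z+2a_2^*z^2$. The coefficient
\[
a_0^*=MQ_0(0)+Q_0(\tau)+Q_0(2\tau)
\]
does not depend on $k$. Let $I_*\subset(1,\infty)$ be a compact interval whose interior contains $\supp\rho_*$. As $Q_0(0)<0$, we can fix $M$ so that $a_0^*\le-1$ on $I_*$. By Lemma \ref{asy}, $a_1^*$ and $a_2^*$ tend to $0$ on $I_*$.

Write $\gamma=\gamma_{-1-\sigma}$. Locally uniformly in $(0,1)\setminus\{1/2\}$, Lemma \ref{asy} gives
\begin{equation}\label{astar}
\begin{aligned}
a_1^*&=-\gamma k^{1/2}\Big({\sum}'s_i^{-1-\sigma}\cos k\alpha_i+O(1/k)\Big),\\
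(a_1^*)'&=-\gamma k^{3/2}\Big({\sum}'y_is_i^{-2-\sigma}\sin k\alpha_i+O(1/k)\Big),\\
a_2^*&=-\gamma Bs_1^{-1-\sigma}\cos2k\alpha_1+O(1/k).
\end{aligned}
\end{equation}

\begin{lemma}\label{zeros}
For each $n$, there are points $\tau_n^k\to\tau_n$ such that $a_1^*(\tau_n^k)=0$ for large $k$, and $k\alpha_i(\tau_n^k)\to\beta_{i,n}$ modulo $2\pi$ whenever $i\in\{1,2\}$ and $\tau_ny_i<1$.
\end{lemma}

\begin{proof}
Let $\tau_n<1/2$. For $(n_1,n_2)\in\mathbb Z^2\setminus\{0\}$, the function $n_1\alpha_1+n_2\alpha_2$ is analytic and non-constant on $(0,1/2)$. Hence $\int e^{ik(n_1\alpha_1+n_2\alpha_2)}\dd\tau\to0$ on every subinterval. By Weyl's criterion and a diagonal argument, there are points $\tilde\tau^k\to\tau_n$ with the required limiting phases. If $\tau_n>1/2$, only $\alpha_1$ is involved and this is obvious. By \eqref{astar}, locally uniformly in $t$,
\[
k^{-1/2}a_1^*(\tilde\tau^k+t/k)\to-\gamma{\sum}'s_i^{-1-\sigma}\cos(\beta_{i,n}-ty_i/s_i).
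\]
The limit has a simple zero at $t=0$, by \eqref{node} and \eqref{nondeg}. So $a_1^*$ has a zero at distance $o(1/k)$ from $\tilde\tau^k$.
\end{proof}

Near $\tau_n$ we use the variable $t$ defined by $\tau=\tau_n^k+k^{-3/2}t$. By \eqref{astar}, the coefficients of the polynomial $a^*$ converge, locally uniformly in $t$, to those of
\begin{equation}\label{limit}
e_n+d_ntz+f_nz^2,\qquad\text{where}\quad e_n=a_0^*(\tau_n)+\gamma Bs_1(\tau_n)^{-1-\sigma}\cos2\beta_{1,n}.
\end{equation}
Here $d_n\ne0$ by \eqref{nondeg}. We fix $B$ so large that $e_n$ has the sign of the $n$-th node, that is, of $w_n$, for all $n$. We then fix $R$ such that $|d_n|R>2(|e_n|+|f_n|)$ for all $n$, and we set $\ve_n(t)=\sgn(d_nt)$.

For $R\le|t|\le R+1$, the polynomial \eqref{limit} has exactly one zero $\zeta_n(t)$ in $[-1,1]$, and $|\zeta_n|<1$. The polynomial factors as
\[
(z-\zeta_n)\big(d_nt+f_n(z+\zeta_n)\big),
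\]
and the second factor has the sign $\ve_n(t)$ for $|z|\le1$. Evaluating at $z=0$ shows that $-\ve_n\zeta_n$ has the sign of $e_n$. Fix an even $\chi\ge0$ in $C_c^\infty(\{R<|t|<R+1\})$ with $\int\chi=1$. Then
\[
\omega_n=-\int\chi\,\ve_n\zeta_n\dd t\quad\text{has the sign of $w_n$},\qquad\text{so}\quad\bar q_n=w_n/\omega_n>0 .
\]

Let $I_n$ be the set of $\tau$ that correspond to $R\le|t|\le R+1$, and let $I=I_*\cup\bigcup_nI_n$. In Step 4, $a^*$ will be slightly perturbed. We therefore work with all the elements of
\[
\mB=\Big\{a=\sum_{l=0}^2a_l(\tau)\cos lk\phi\ ;\ a_l\in C(I),\ \sup_I|a_l-a_l^*|\le1/k\Big\}.
\]
All the estimates below are uniform in $a\in\mB$. For large $k$, every $a\in\mB$ is negative over $I_*$. Over $I_n$ it factors as $a=(z-\zeta(\tau))\,\tilde a(\tau,z)$, where $\tilde a$ has the sign $\ve_n(t)$ for $|z|\le1$, and $\zeta=\zeta_n(t)+o(1)$. The simple zero $\zeta$ is a smooth function of the coefficients of $a$.

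Given $a\in\mB$, we define
\begin{equation}\label{rho}
\rho=\rho_*+\sum_nk^{3/2}\chi(t)\,(z-\zeta)\,\big(q_n\ve_n(t)+p_n+p_n'z\big),
\end{equation}
where the $n$-th term lives over $I_n$. There are $24$ free parameters:
\[
q=(q_n)_{n\in\mN_0},\qquad p=(p_n)_{n\in\mN_1},\qquad p'=(p'_n)_{n\in\mN_2}.
\]
The other ones are frozen at $q_n=\bar q_n$ and $p_n=p'_n=0$. By construction,
\begin{equation}\label{sign}
\text{if $|p_n|+|p_n'|<q_n$ for all $n$, then $\rho/a\ge0$, and $\rho/a$ is smooth if $a$ is.}
\end{equation}
We have $\rho=\sum_{l=0}^2\rho_l(\tau)\cos lk\phi$. Over $I_n$, the coefficients $\rho_0,\rho_1,\rho_2$ are $k^{3/2}\chi(t)$ times
\begin{equation}\label{modes}
-\zeta(q_n\ve_n+p_n)+p_n'/2,\qquad q_n\ve_n+p_n-\zeta p_n',\qquad p_n'/2,
\end{equation}
respectively. Write $g=\mC\rho=\sum_{l=0}^2g_l(y)\cos lk\theta$. We impose
\begin{equation}\label{thin}
g_l(y_i)=g_l'(y_i)=0,\qquad g_l''(y_i)=\bar g''(y_i)\,\frac{\lambda_{i,l}}{\lambda_{i,0}},\qquad 0\le i,l\le2 .
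\end{equation}
As $g_l'(0)=0$ automatically, this is a system of $24$ affine equations for $(q,p,p')$.

\begin{lemma}\label{solve}
Let $k$ be large. For every $a\in\mB$, the system \eqref{thin} is invertible, with inverse bounded independently of $a$. Its solution satisfies $q_n=\bar q_n+o(1)$ and $|p|+|p'|=O(k^{-1/2})$. For this solution,
\begin{equation}\label{gpos}
g(x)\ge c\,|x|^\sigma\min\big\{1,\dist(y,\{0,1,2\})^2\big\},
\end{equation}
with $c>0$ independent of $a$.
\end{lemma}

\begin{proof}
The system prescribes $Jg_0=J\bar g$, a value of $J_kg_1$ of size $O(k^{-1/2})$, and a value of $J_{2k}g_2$ of size $O(k^{-1})$.

Let $U$ be a small neighborhood of $\{0,1,2\}$ such that $\tau y$ stays away from $1$ for $y\in U$, $\tau\in I$, and all large $k$. The term $q_n\ve_n$ in $\rho_1$ is not small, but it is odd in $t$, so $\int\chi\ve_n\dd t=0$. Moreover, $\tau$ varies by $O(k^{-3/2})$ in $I_n$, and by Lemma \ref{asy} a derivative in $\tau$ costs a factor $k$. Hence, for $y\in U$,
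\begin{equation}\label{dipole}
\Big|\int\chi\,\ve_n\,\partial_y^j[P_k(\tau y)]\dd t\Big|\le Ck^{-1/2}\,k^{j-1-\sigma},\qquad j=0,1,2 .
\end{equation}
From \eqref{jet}, Lemma \ref{zeros}, \eqref{modes}, and \eqref{dipole}, we obtain
\begin{align*}
Jg_0-J\bar g&=\sum_{n\in\mN_0}(q_n-\bar q_n)\,\omega_nJ[P_0(\tau_n\,\cdot)]+O(|p|+|p'|)+o(1+|q|),\\
J_kg_1&=\sum_{n\in\mN_1}p_n\,v(\tau_n,\beta_{1,n},\beta_{2,n})+o(|p|)+O(|p'|)+O\big(k^{-1/2}(1+|q|)\big),\\
J_{2k}g_2&=\frac12\sum_{n\in\mN_2}p'_n\,v(\tau_n,2\beta_{1,n},2\beta_{2,n})+o(|p'|).
\end{align*}
The matrix of this system is a small perturbation of a bounded block triangular matrix. The diagonal blocks of the latter are fixed, and they are invertible by Lemma \ref{model}. So the system is invertible, and its solution is bounded. The third line now gives $p'=O(k^{-1})$, the second $p=O(k^{-1/2})$, and the first $q_n=\bar q_n+o(1)$.

It follows that $\rho_0\to\rho_*+\sum w_n\delta_{\tau_n}$ weakly, with bounded total variation. Hence $g_0\to\bar g$ uniformly on $\Sp^2$ and in $C^2(U)$. By \eqref{dipole} and Lemma \ref{asy},
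\[
\|g_1\|_{C^2(U)}+\|g_2\|_{C^2(U)}=O(k^{1/2-\sigma})\to0 .
\]
Also, $g-g_0\to0$ uniformly on $\Sp^2$. Indeed, $\rho_1$ and $\rho_2$ are bounded in $L^1$, and the functions $\phi\mapsto|x\cdot(\cos\phi,\sin\phi,\tau)|^\sigma$, for $|x|=1$ and $\tau\le1$, form a compact family, to which the Riemann--Lebesgue lemma applies uniformly.

Thus $\partial_y^2g\ge c$ on a fixed neighborhood of $\{0,1,2\}$, and $g\ge c|x|^\sigma$ outside it. Since $g=\partial_yg=0$ at $y=y_i$, we get \eqref{gpos}.
\end{proof}

\subsection*{Step 4. Thickening}

\begin{proof}[Proof of Proposition \ref{hom}]
Fix $k$ so large that Lemma \ref{solve} applies, that $\lambda_i>0$, and that $|p_n|+|p'_n|<q_n/2$ for all $n$ and all $a\in\mB$. From now on, constants may depend on $k$, but not on $a$ or on the small parameter $\eta>0$. Set
\[
b_i=\frac{\lambda_{i,0}}{(1+y_i^2)\,\bar g''(y_i)},\qquad\Sigma_i=[y_i,\,y_i+\eta b_i],\qquad\Sigma=\Sigma_0\cup\Sigma_1\cup\Sigma_2 .
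\]

\step{The perturbed system.}
For $a\in\mB$ and parameters $(q,p,p')$ in a bounded set, let $\rho$ be given by \eqref{rho}, and put
\[
g=\mC\rho,\qquad H=\eta^{-1}(Lg)\one_\Sigma,\qquad h=r^{\sigma-2}H .
\]
The functions $g_l$ are bounded in $C^3(U)$. Since $\sigma(\sigma+1)$ is not an eigenvalue of $-\Delta_{\Sp^2}$, there is a unique $\sigma$-homogeneous solution $\Upsilon$ of $-\Delta\Upsilon=h$. It is $C^1$ outside the origin and has the form $\sum_{l=0}^2\Upsilon_l(y)\cos lk\theta$.

The Green function of $\Delta_{\Sp^2}+\sigma(\sigma+1)$ has a logarithmic singularity, and $H$ is $O(1/\eta)$ on bands of width $O(\eta)$. Hence $|\Upsilon|\le C$ on $\Sp^2$. By \eqref{L}, $\Upsilon_l$ solves a second order ODE whose right-hand side is bounded in $L^1$, so $|\Upsilon_l'|\le C$ on $[0,3]$.

Set $u=g+\eta\Upsilon=\sum_lu_l(y)\cos lk\theta$. We replace \eqref{thin} with
\begin{equation}\label{thick}
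u_l(y_i)=u_l'(y_i)=0,\qquad g_l''(y_i)=\bar g''(y_i)\,\frac{\lambda_{i,l}}{\lambda_{i,0}},\qquad 0\le i,l\le2 .
\end{equation}
This affine system differs from \eqref{thin} by $O(\eta)$. For small $\eta$, it therefore has a unique solution. This solution depends continuously on $a$ and lies within $O(\eta)$ of the solution of \eqref{thin}. In particular, the condition in \eqref{sign} holds. We use these parameters from now on.

\step{Properties of $u$ and $H$.}
We have $Lu=(Lg)\one_{\Sigma^c}$. On $\Sigma_i$, each $u_l$ solves a homogeneous linear ODE with zero Cauchy data at $y_i$. Hence $u=0$ on $\Sigma$. Since $g_l(y_i)$ and $g_l'(y_i)$ are $O(\eta)$, \eqref{L} and \eqref{thick} give
\begin{equation}\label{Lg}
Lg=\lambda_i(\theta)/b_i+O\big(\eta+|y-y_i|\big)\quad\text{for $y$ near $y_i$}.
\end{equation}
In particular, $Lg>0$ on $\Sigma$.

Near $y_i$, the functions $u_l$ and $u'_l$ are $O(\eta+|y-y_i|)$. So, outside $\Sigma$,
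\[
(1+y^2)\,\partial_y^2u=\lambda_i/b_i+O\big(\eta+|y-y_i|\big).
\]
This is positive for $|y-y_i|\le d_*$, with $d_*>0$ independent of $\eta$. As $u=\partial_yu=0$ on $\Sigma$, we obtain $u\ge0$ in this region. On the rest of $\Sp^2$, $u$ is within $O(\eta)$ of the function in \eqref{gpos}, so it is positive there for small $\eta$.

\step{The fixed point.}
For small $\eta$, we have $\tau y\ne1$ for all $y\in\Sigma$ and all $\tau$ in a fixed neighborhood of $I$. The interval $\Sigma_i$ has length $\eta b_i$. By \eqref{Lg}, the coefficients of $\mA H-a^*$ are therefore $O(\eta)$ in $C^1$ on this neighborhood. For small $\eta$, the map $a\mapsto\mA H|_I$ is thus continuous and compact from the closed convex set $\mB$ to itself. By Schauder's theorem it has a fixed point, $a=\mA H|_I$.

This $a$ is smooth. By \eqref{sign}, $\rho$ and $\rho/a$, extended by zero, are smooth and compactly supported over the interior of $I$, and $\rho/a\ge0$. Define $W_1$ by
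\[
\widehat W_1=\frac{c_1}{c_2}\,r^{-2}\,\frac\rho a,
\]
and let $S=\{0\}\cup\{x\,;\ r>0,\ |y|\in\Sigma\}$. The functions $g$ and $W_1$ are smooth outside the origin, because they are homogeneous and their Fourier transforms are smooth there.

Property (i) and the equation in (ii) were proved above. Since the $u_l$ solve linear ODEs with smooth data, $u|_{S^c}$ extends smoothly across $\partial S\setminus\{0\}$. The normals to the cone $\{y=\bar y\}$ satisfy $|\tau\bar y|=1$, which gives (iii). Finally, \eqref{FT} yields $\widehat g=\widehat W_1\widehat h$ outside the origin, and $\widehat\Upsilon=|\xi|^{-2}\widehat h$ there. This proves (iv).
\end{proof}

\noindent\textit{Conclusions and further perspectives.}
For smooth admissible kernels, $W^{2,p}$ regularity of the confinement gives an $L^p$ minimizer for all $1<p\le2$, and slightly beyond. The gain beyond $2$ is not uniform in the kernel, so the exponent in \cite{BX} is the best possible one.

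Some questions are not settled here. We do not know the best value of $p_W$ for a given kernel, and in particular whether the minimizers for $W_\alpha$ are bounded when $V$ is smooth. Theorem \ref{pos} also asks more of $\Psi$ than \cite{BX} does. For $p>2$, its proof only needs $T$ to be bounded on some $L^q$ with $q>2$, but for $p<2$ we have no result when $\Psi$ is merely continuous. Finally, our counterexample uses three variables and says nothing about logarithmic kernels in the plane.

\appendix
\section{Appendix. Extension of the kernel to higher dimensions}\label{app}

\begin{proof}[Proof of Lemma \ref{ext}]
Let $\mathcal G$ be the standard Gaussian density on $\R^{N-3}$, and let $E_N$ be the Newtonian kernel of $\R^N$. Set
\[
W^a(x,z)=W_1(x)\,|x|^{3-N}\,\mathcal G(z/|x|)+\eta E_N(x,z).
\]
The first term is non-negative, and it is flat on $\{x=0,\ z\ne0\}$. Hence $W^a$ is even, $(2-N)$-homogeneous, smooth outside the origin, and bounded below by $\eta E_N$.

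The Fourier transform in $z$ of the first term is $W_1(x)e^{-|x|^2|\zeta|^2/2}$. Its full Fourier transform is therefore the convolution of $\widehat W_1$ with the Gaussian of variance $|\zeta|^2$. It follows that $\widehat{W^a}$ is positive and even in $\zeta$, and that $\widehat{W^a}(\xi,0)=\widehat W_3(\xi)$.

Let $\psi\in C^\infty(\R;[0,1])$ be equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $D(\xi,\zeta)=\widehat W_3(\xi)-\widehat{W^a}(\xi,\zeta)$, and define $W$ by
\[
\widehat W=\widehat{W^a}+\psi\Big(\frac{|\zeta|}{\delta|\xi|}\Big)D .
\]
Then $\widehat W$ is smooth and positive outside the origin, and it equals $\widehat W_3(\xi)$ for $|\zeta|<\delta|\xi|$. It remains to check that $W>0$ for small $\delta$.

Since $D$ and $\nabla_\zeta D$ vanish at $\zeta=0$, the $(-2)$-homogeneous functions
\[
\widehat{Z_\delta}(\xi,\zeta)=\psi(|\zeta|/|\xi|)\,\delta^{-2}D(\xi,\delta\zeta),\qquad0<\delta\le1,
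\]
are bounded in $C^\infty(\Sp^{N-1})$. Consequently, $|Z_\delta(x,z)|\le C(|x|+|z|)^{2-N}$. By scaling,
\[
|W-W^a|(x,z)=\delta^{N-1}|Z_\delta(x,\delta z)|\le C\delta\,(|x|+|z|)^{2-N}.
\]
For small $\delta$, this is less than $\eta E_N$, so $W>0$.
\end{proof}

\end{document}
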